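\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{tikz}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HY}{\mathcal{H}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\FR}{\mathcal{R}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Semidiscrete cocycles outside the closure of the hyperbolic locus}
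\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the locally constant $\mathrm{SL}(2,\mathbb{R})$-cocycles over the full shift on $N$ symbols that have no elliptic product, yet are not limits of uniformly hyperbolic cocycles. There are none when $N=2$. For $N\geq3$, Christodoulou found examples that lie in a set of dimension $2N+1$. We prove that for every $N\geq3$ these cocycles form a set of Hausdorff dimension $3N$, the dimension of the whole parameter space, even if only the semidiscrete and inverse-free ones are counted. This answers two questions of Christodoulou, and shows that a question of Avila, Bochi and Yoccoz cannot be repaired by discarding countably many subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

A linear cocycle records the products of a matrix-valued function along the orbits of a dynamical system; see \cite{Vi} for the general theory. The best understood cocycles are the dominated ones, which can be recognised by a uniform exponential gap between singular values of these products \cite{BG}. Domination is an open condition, and one would like to know which cocycles lie in its closure.

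We consider this problem in the finite-dimensional setting of Yoccoz \cite{Yo} and of Avila, Bochi and Yoccoz \cite{ABY}. The base is the full shift on $N\geq2$ symbols, and the cocycle takes values in $\SL$ and depends only on the symbol in position zero. It is therefore given by a point $\A=(A_1,\dots,A_N)$ of the $3N$-dimensional manifold $\SL^N$. We write $\langle\A\rangle$ for the semigroup generated by $A_1,\dots,A_N$.

\begin{definition}\label{loci}
An $N$-tuple $\A\in\SL^N$ belongs to
\begin{enumerate}
\item the \emph{hyperbolic locus} $\HY$, and is called \emph{uniformly hyperbolic}, if for some $C>0$ and $\lambda>1$ every product of $n$ ordinates of $\A$ has norm at least $C\lambda^n$;
\item the \emph{elliptic locus} $\EL$ if some matrix $A\in\langle\A\rangle$ is elliptic (that is, $\lvert\tr A\rvert<2$) or is the identity;
\item the \emph{semidiscrete and inverse-free locus} $\SD$ if the identity is not in the closure of $\langle\A\rangle$.
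\end{enumerate}
\end{definition}

These loci satisfy $\HY\subseteq\SD\subseteq\EL^c$. By a result of Avila \cite[Proposition 6]{Yo}, every $N$-tuple outside $\HY$ is a limit of $N$-tuples with an elliptic product, so $\EL^c\setminus\HY$ has empty interior. It is tempting to expect that the roles of the two loci can be exchanged.

\begin{question}\label{Q1}
Is $\EL^c$ contained in $\overline{\HY}$?
\end{question}

This was asked in \cite[Question 4]{Yo} and \cite[Question 4]{ABY}, with the identity omitted from the definition of $\EL$, and the answer is positive for $N=2$ \cite[Theorem 3.3]{ABY}. Jacques and Short \cite[Section 16]{JS} gave a counterexample to the original version for larger $N$, and proposed the definition of $\EL$ used above. Christodoulou \cite[Section 5]{Ch} then answered Question~\ref{Q1} in the negative for all $N\geq3$. The matrices in his examples have a common eigenvector, so these examples lie in a set of dimension $2N+1$, and they do not belong to $\SD$. They are separated from $\overline\HY$ with the help of the following theorem. Here $H_P$ is the union of the \emph{principal components} of $\HY$, which consist of the $N$-tuples that map a single open interval of the projective line compactly inside itself.

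\begin{theorem}[{\cite[Theorem 1.5]{Ch}}]\label{chr}
The inclusion $\overline{\HY\setminus H_P}\subseteq\SD$ holds for every $N\geq2$.
\end{theorem}

This suggests that Question~\ref{Q1} fails only on a small set of degenerate $N$-tuples, and that $\SD$ is the right substitute for $\EL^c$. Let us say that an $N$-tuple has \emph{finite rank} if some finite union of open intervals of the projective line, with disjoint closures, is mapped onto a proper subset of itself by each ordinate. The set $\FR$ of such $N$-tuples contains $\HY$. The next two questions are \cite[Questions 2 and 4]{Ch}; see also \cite[Question 2.4]{CJ}.

\begin{question}\label{Q2}
Do the sets $\overline{\HY\setminus H_P}$ and $\SD\setminus\overline{H_P}$ coincide?
\end{question}

\begin{question}\label{Q3}
Is $\SD$ contained in $\overline{\FR}$?
\end{question}

The purpose of this article is to determine the Hausdorff dimension of the set on which these three statements fail. It turns out to be as large as it can be.

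\begin{theorem}\label{main}
For every $N\geq3$, each of the sets
\[
\SD\setminus\overline{\FR}\ \subseteq\ \SD\setminus\overline{\HY}\ \subseteq\ \EL^c\setminus\overline{\HY}
\]
has Hausdorff dimension $3N$.
\end{theorem}

The range of $N$ is also optimal, since all three sets are empty for $N=2$. We shall prove a slightly stronger statement, Theorem~\ref{strong}, in which the traces of all the elements of the semigroup stay a definite distance away from $[-2,2]$.

Question~\ref{Q1} has been amended twice by excluding the known counterexamples. Theorem~\ref{main} shows that no further amendment of an algebraic or analytic kind can succeed.

\begin{corollary}\label{generic}
Let $N\geq3$ and let $Y$ be a countable union of zero sets of non-zero real-analytic functions on $\SL^N$. Then $\SD\setminus(\overline\FR\cup Y)$ has Hausdorff dimension $3N$. In particular, this is the dimension of the set of $N$-tuples in $\SD\setminus\overline\FR$ that freely generate a free group with no parabolic elements.
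\end{corollary}

The proof of Theorem~\ref{main} is based on a pair of Cantor sets, one very thick and one very thin, which lie in the forward and backward limit sets of a semigroup with three generators. They must meet two competing requirements. To keep $\HY$ away, they have to intersect for an open set of parameters. To avoid elliptic products, they have to intersect as little as possible for many of those parameters. We construct the generators in Section~\ref{family}, verify the two requirements in Sections~\ref{robust} and~\ref{semi}, and complete the proof in Section~\ref{counter}.

The use of persistently intersecting Cantor sets as an obstruction to hyperbolicity goes back to Newhouse \cite{Ne} and was developed by Moreira \cite{Mo}. Our argument in Section~\ref{robust} is an explicit instance of the method of recurrent compact sets of Moreira and Yoccoz \cite{MY}. Tangencies between stable and unstable directions for triplets of matrices were first examined in \cite[Section 4]{ABY}.

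\section{Preliminaries}

We collect here the standard facts that will be needed.

\subsection{M\"obius transformations}

The group $\PSL=\SL/\{\pm I\}$ acts on the projective line $\overline\R=\R\cup\{\infty\}$ by M\"obius transformations. The projection $\SL^N\to\PSL^N$ is a surjective local diffeomorphism, and it affects neither the projective action nor the modulus of the trace. Our arguments use only these two pieces of information, so we work in $\PSL^N$ from now on. Composition is written as juxtaposition, and a \emph{word} in a collection of transformations is a finite composition of them, without inverses.

If $\phi\in\PSL$ has no pole in an interval, then $\phi'>0$ there, and we put $\NL\phi=\phi''/\phi'=(\log\phi')'$. The chain rule gives
\begin{equation}\label{chain}
\NL(\phi\chi)=\big((\NL\phi)\circ\chi\big)\,\chi'+\NL\chi .
\end{equation}

\subsection{Invariant sets and traces}

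A set $M\subseteq\overline\R$ is \emph{forward invariant} under $\F\in\PSL^N$ if every ordinate of $\F$ maps $M$ into $M$.

\begin{theorem}[{\cite[Theorem 2.2]{ABY}}]\label{multicone}
An $N$-tuple is uniformly hyperbolic if and only if there is a non-empty open set $M$, with $\overline M\neq\overline\R$, such that every ordinate maps $\overline M$ into $M$. The set $M$ can be taken to be a finite union of open intervals with disjoint closures.
\end{theorem}

This gives the inclusion $\HY\subseteq\FR$. Also, the closure of the set in the definition of finite rank is forward invariant, has finitely many components, and is neither empty nor $\overline\R$. (For the last point, note that no M\"obius transformation maps the complement of a point onto a proper subset of itself.)

We say that $\F$ has a \emph{trace gap} if $\inf\{\lvert\tr\phi\rvert\colon\phi\in\langle\F\rangle\}>2$. Such an $N$-tuple lies in $\SD$, because the trace is continuous. Trace gaps will come from the following observation.

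\begin{lemma}\label{trace}
Let $I\subseteq\R$ be a compact interval and let $I'$ be a compact subset of its interior. There is $\varepsilon>0$ such that $\lvert\tr\phi\rvert\geq2+\varepsilon$ for every $\phi\in\PSL$ with $\phi(I)\subseteq I'$.
\end{lemma}

\begin{proof}
After a conjugation, $I=[0,\infty]$ and $I'\subseteq[1/R,R]$ for some $R>1$. Then $\phi(z)=(az+b)/(cz+d)$, where $a,b,c,d>0$, $ad-bc=1$, $b/d\geq1/R$ and $a/c\leq R$. Hence $1=ad-bc\leq ad(1-R^{-2})$, and so $a+d\geq2\sqrt{ad}\geq2(1-R^{-2})^{-1/2}$.
\end{proof}

\subsection{Hausdorff dimension}

We write $\dim$ for Hausdorff dimension. On a manifold it is computed in any Riemannian metric.

\begin{lemma}\label{cantor}
Let $b\geq2$ be an integer and let $0<r<1$. Suppose that $\DD_1,\DD_2,\dots$ are families of pairwise disjoint compact intervals, that $\DD_1$ has one member, and that $\DD_{i+1}$ consists of $b$ subintervals of each member of $\DD_i$. If the members of $\DD_i$ have length at least $r^i$, then
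\[
\dim\bigcap_{i\geq1}\bigcup_{D\in\DD_i}D\ \geq\ \frac{\log b}{\log(1/r)}.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $d$. The intersection carries a probability measure that gives mass $b^{1-i}$ to each member of $\DD_i$. An interval of length $\ell\in(r^{i+1},r^i]$ meets at most two members of $\DD_i$, so its mass is at most $2b^{1-i}\leq2b^2\ell^d$. The mass distribution principle \cite[Chapter 4]{Fa} completes the proof.
\end{proof}

\begin{lemma}\label{slice}
Let $P$ be a non-empty manifold of dimension $n$, let $d>0$, and let $Z\subseteq P\times\R$. If $Z_p=\{t\colon(p,t)\in Z\}$ has dimension at least $d$ for every $p\in P$, then $\dim Z\geq n+d$.
\end{lemma}

\begin{proof}
We may assume that $P$ is an open subset of $\R^n$. Let $0<s<d$. By \cite[Theorem 7.7]{Ma}, which applies to arbitrary sets, the upper integral over $p$ of the $s$-dimensional Hausdorff measure of $Z_p$ is at most a constant times the $(n+s)$-dimensional Hausdorff measure of $Z$. The latter is therefore infinite.
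\end{proof}

\section{A family of semigroups}\label{family}

For the rest of the article we put
\[
\kappa=0.51,\qquad E=[-1,2],\qquad \Delta=[0.53,0.54].
\]
The construction depends on a number $\eta>0$, which is always assumed to be smaller than a suitable absolute constant. All constants implied by the notation $O(\cdot)$ are absolute.

Consider the five-dimensional manifold of all $\omega=(f,\mu,k)$, where $f\in\PSL$ fixes $0$, where $0<\mu<1$, and where $k\in\PSL$ fixes $1$. Given $\omega$, define
\[
g(x)=1+\mu(x-1),\qquad m(y)=\mu y,\qquad F_j=f^jg,\qquad K_n=k^nm\qquad(j,n\geq0).
\]
At the point $\omega_\eta$ given by $f(x)=e^{-\eta}x$, $\mu=\kappa\eta$ and $k(y)=(1+y)/2$, the maps $F_j$ and $K_n$ are
\begin{equation}\label{model}
x\mapsto e^{-j\eta}\big(1+\kappa\eta(x-1)\big)\qquad\text{and}\qquad y\mapsto1-2^{-n}+2^{-n}\kappa\eta y .
\end{equation}
Let $U_\eta$ be the open neighbourhood of $\omega_\eta$ defined by the following conditions:
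\begin{itemize}
\item[(a)] $\lvert\mu-\kappa\eta\rvert<\eta^3$, the maps $f$ and $k$ have no pole in $E$, and $f'<1$ and $k'<1$ on $E$;
\item[(b)] for $j\leq20/\eta$ and $n\leq25$, the maps $F_j$ and $K_n$ differ from the corresponding maps in \eqref{model} by less than $\eta^3$ in the $C^2$ norm on $E$.
\end{itemize}

\begin{definition}\label{triplet}
For $\omega\in U_\eta$ and $t\in\Delta$ we let
\[
T_0(y)=1-\frac{\eta t}{y},\qquad \psi(y)=g^5T_0(y)=1-\frac{\mu^5\eta t}{y},\qquad h=\psi k^{-1}\psi^{-1},
\]
and we define the triplet $\F_{\omega,t}=(f,g,h)\in\PSL^3$.
\end{definition}

Since $T_0m=g^{-1}T_0$, we have
\begin{equation}\label{dual}
g^{-1}=\psi m\psi^{-1}\qquad\text{and}\qquad h^{-1}=\psi k\psi^{-1}.
\end{equation}
The thick Cantor set mentioned in the introduction is the attractor of $f$ and $g$, and the thin one is the image under $\psi$ of the attractor of $k$ and $m$. The transformation $g$ takes part in both, which is why three generators suffice.

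By (a), each of $f,g,k,m$ is an increasing contraction on $E$ that fixes $0$ or $1$. Each therefore maps $E$ into its interior, and maps any subinterval of $E$ containing its fixed point into itself. In particular, the intervals $[0,1]$,
\[
A=[0,1+\mu]\qquad\text{and}\qquad B=[-\mu,1]
\]
are forward invariant under all four maps. Moreover $F_j'\leq\mu<\eta$ and $K_n'\leq\mu$ on $E$, for all $j$ and $n$.

It is convenient to locate points $z>0$ by the coordinate
\[
X(z)=\kappa+\eta^{-1}\log z .
\]
For $x,y\in E$, $j\leq20/\eta$ and $n\leq25$, condition (b) gives
\begin{align}
X(F_j(x))&=\kappa x-j+O(\eta), & \frac{F_j'(x)}{F_j(x)}&=\kappa\eta\,(1+O(\eta)), & \NL F_j(x)&=O(\eta^2),\label{estF}\\
K_n(y)&=1-2^{-n}+O(\eta), & K_n'(y)&=2^{-n}\kappa\eta\,(1+O(\eta)), & \NL K_n(y)&=O(\eta^2).\label{estK}
\end{align}
Thus, in the coordinate $X$, the intervals $F_j(A)$ are close to integer translates of $[0,\kappa]$.

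\begin{lemma}\label{pieces}
If $z\in F_j(A)$ for some $j\geq0$, and $z>10^{-6}$, then $j\leq20/\eta$ and $-0.01<X(z)+j<0.52$.
\end{lemma}

\begin{proof}
For $x\in A$ the numbers $F_j(x)$ are positive and decrease with $j$. By (b), $F_j(x)<10^{-6}$ when $j=\lfloor20/\eta\rfloor$. This proves the first assertion, and the second follows from \eqref{estF}.
\end{proof}

We compare small parts of the two Cantor sets by magnifying both, which replaces a transformation $T$ by $F_j^{-1}TK_n$. The transformations that arise will be almost affine, and are described by two numbers. Let $y_*$ be the fixed point of $K_1$ in $E$. It does not depend on $t$, and $y_*=\tfrac12+O(\eta)$.

\begin{definition}
The \emph{position} and the \emph{scale} of a transformation $T\in\PSL$ with $0<T(y_*)<\infty$ are
\[
x(T)=T(y_*)\qquad\text{and}\qquad s(T)=\frac{T'(y_*)}{\eta\,T(y_*)}.
\]
We call $T$ \emph{admissible} if it has no pole in $E$, if $\lvert\NL T\rvert\leq\sqrt\eta$ on $E$, and if
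\[
10^{-5}\leq x(T)\leq0.995\qquad\text{and}\qquad\tfrac12\leq s(T)\leq10^5 .
\]
\end{definition}

Let $T$ be admissible, with position $x$ and scale $s$. Integrating the bound on $\NL T$ gives $T'=\eta sx(1+O(\sqrt\eta))$ on $E$, and hence $T=x+O(\eta)$ there. It follows that
\begin{equation}\label{range}
T(E)\subseteq(10^{-6},1-\mu),
\end{equation}
and that for all $y\in E$,
\begin{equation}\label{estT}
\frac{T'(y)}{T(y)}=\eta s\,(1+O(\sqrt\eta)),\qquad X(T(y))=X(x)+s\big(y-\tfrac12\big)+O(\sqrt\eta).
\end{equation}

\begin{lemma}\label{renorm}
Let $T$ be admissible, with position $x$ and scale $s$. Suppose that $j$ and $n$ are integers, with $0\leq n\leq25$, for which the numbers
\[
\xi=X(x)+j+s\big(\tfrac12-2^{-n}\big)\qquad\text{and}\qquad\sigma=\frac{\kappa\,2^{-n}s}{\xi}
\]
satisfy $10^{-5}\leq\xi\leq0.505$ and $0.504\leq\sigma\leq6\cdot10^4$. Then $0\leq j\leq20/\eta$, the transformation $S=F_j^{-1}TK_n$ is admissible, and $s(S)=\sigma+O(\sqrt\eta)$.
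\end{lemma}

\begin{proof}
We have $j=\eta^{-1}\log(1/x)+O(1)$ and $0.005<\log(1/x)<12$, so $0\leq j\leq20/\eta$. Let $y\in E$. By \eqref{estK} and \eqref{estT},
\[
X(TK_n(y))=\xi-j+O(\sqrt\eta).
\]
Comparing this with \eqref{estF}, we see that $TK_n(y)$ lies between $F_j(0)$ and $F_j(1)$. Hence $S(y)\in(0,1)$, and \eqref{estF} gives $S(y)=\xi/\kappa+O(\sqrt\eta)$. So $S$ has no pole in $E$ and its position is in the required range.

Taking logarithmic derivatives in the identity $F_jS=TK_n$, and using \eqref{estF}, \eqref{estK} and \eqref{estT}, we obtain
\[
\kappa\eta\,S'(y)=\eta s\cdot2^{-n}\kappa\eta\,(1+O(\sqrt\eta)).
\]
Therefore $S'=O(\eta)$ on $E$ and $s(S)=\sigma+O(\sqrt\eta)\in[\tfrac12,10^5]$. Finally, \eqref{chain} applied to the same identity gives
\[
\NL S=\big((\NL T)\circ K_n\big)K_n'+\NL K_n-\big((\NL F_j)\circ S\big)S'=O(\eta)
\]
on $E$, and so $\lvert\NL S\rvert\leq\sqrt\eta$.
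\end{proof}

The transformation $T_0$ is not admissible, but it becomes so after one magnification.

\begin{lemma}\label{start}
For all $\omega\in U_\eta$ and $t\in\Delta$, the transformation $T_1=F_1^{-1}T_0K_1$ is admissible, and
\[
x(T_1)=\frac{1+\kappa-2t}{\kappa}+O(\eta)\in[0.84,0.89],\qquad s(T_1)\in[1.2,1.3].
\]
\end{lemma}

\begin{proof}
For $\tfrac13\leq y\leq2$ we have
\begin{equation}\label{estT0}
X(T_0(y))=\kappa-\frac ty+O(\eta),\qquad\frac{T_0'(y)}{T_0(y)}=\frac{\eta t}{y^2}\,(1+O(\eta)),\qquad\NL T_0(y)=-\frac2y .
\end{equation}
Since $K_1=\tfrac12+O(\eta)$ on $E$, we can repeat the proof of Lemma~\ref{renorm} with $j=n=1$, using \eqref{estT0} in place of \eqref{estT}. It shows that, on $E$,
\[
T_1=\frac{1+\kappa-2t}{\kappa}+O(\eta),\qquad T_1'=2\eta t\,(1+O(\eta)),\qquad\NL T_1=O(\eta).
\]
Thus $s(T_1)=2\kappa t/(1+\kappa-2t)+O(\eta)$. As $t$ runs through $\Delta$, the main term of the position decreases from $0.882\ldots$ to $0.843\ldots$, and that of the scale increases from $1.201\ldots$ to $1.280\ldots$.
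\end{proof}

\section{Invariant sets with finitely many components}\label{robust}

In this section we show that none of the triplets $\F_{\omega,t}$ has finite rank. The main step is that the magnification can always be continued. This is where the inequality $\kappa>\tfrac12$ is used.

\begin{lemma}\label{recurrent}
If $T$ is admissible, then $F_j^{-1}TK_n$ is admissible for some $j,n\geq0$.
\end{lemma}

\begin{proof}
Let $x$ and $s$ be the position and the scale of $T$. Choose an integer $l\geq0$ with $\tfrac12\leq2^{-l}s<1$. Then choose the integer $j$ so that $a=X(x)+j+s/2$ satisfies
\[
-0.495<a-2^{-l}s\leq0.505 .
\]
Note that $a>0.005$. Let $n$ be the least integer such that $n\geq l$ and $a-2^{-n}s\geq10^{-5}$. Put $d=2^{-n}s<1$ and $\xi=a-d$, which is the number $\xi$ of Lemma~\ref{renorm}. We claim that
\[
d>0.002,\qquad\xi\leq0.505,\qquad\xi\leq1.01\,d .
\]
If $n=l$, this holds because $\xi\leq0.505$ and $d\geq\tfrac12$. If $n>l$, then $d<\tfrac12$, and the minimality of $n$ gives $a-2d<10^{-5}$. Hence $d>0.002$ and $\xi<d+10^{-5}$, which proves the claim in this case too.

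Now $2^n=s/d<5\cdot10^7<2^{26}$, so $n\leq25$. Also, $\sigma=\kappa d/\xi$ lies between $0.51/1.01>0.504$ and $0.51\cdot10^5$. So Lemma~\ref{renorm} applies.
\end{proof}

\begin{theorem}\label{norank}
Let $\omega\in U_\eta$ and $t\in\Delta$. If $M\subseteq\overline\R$ is a non-empty closed set with finitely many components that is forward invariant under $\F_{\omega,t}$, then $M=\overline\R$.
\end{theorem}

\begin{proof}
As $\psi(0)=\infty$ and $k(0)\neq0$, the transformation $h$ does not fix $\infty$. So $M$ contains a real number. Iterating $g$ we find that $1\in M$, and then iterating $f$ we find that $0\in M$.

By Lemmas~\ref{start} and~\ref{recurrent}, there are sequences $(j_i)$ and $(n_i)$ of non-negative integers such that, with
\[
u_i=F_{j_1}\cdots F_{j_i}\qquad\text{and}\qquad v_i=K_{n_1}\cdots K_{n_i},
\]
the transformation $u_i^{-1}T_0v_i$ is admissible for every $i\geq1$. The intervals $v_i(E)$ are nested and shrink to a point $q$. Put $p=T_0(q)$. By \eqref{range} we have $T_0v_i(E)\subseteq u_i((0,1))$, and so
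\[
u_i(0)<p<u_i(1)\qquad\text{for all }i\geq1 .
\]
The points $u_i(0)$ and $u_i(1)$ belong to $M$ and are at most $\mu^i$ apart. Hence $M$ accumulates at $p$ from both sides. Since $M$ is closed and its boundary is finite, $M$ contains a neighbourhood of $p$.

Applying $g^5$, we see that $M$ contains a neighbourhood of $\psi(q)$, and therefore contains $\psi v_i(E)$ for some $i$. By \eqref{dual}, the transformation $\psi v_i^{-1}\psi^{-1}$ is a word in $g$ and $h$. So $M$ contains $\psi(E)$, which is a neighbourhood of $\infty$. The images of this neighbourhood under the iterates of $g$ cover $\overline\R\setminus\{1\}$, and we conclude that $M=\overline\R$.
\end{proof}

\section{Semidiscrete and inverse-free members of the family}\label{semi}

Throughout this section $\omega\in U_\eta$ is fixed. We look for parameters $t$ at which there is only one way of continuing the magnification.

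\begin{definition}\label{balanced}
A finite or infinite sequence $j_1=1,j_2,j_3,\dots$ of non-negative integers is an \emph{itinerary} for $t\in\Delta$ if the transformations $T_i=F_{j_i}^{-1}T_{i-1}K_1$, for $i\geq1$, are admissible and satisfy
\[
1.2\leq s(T_i)\leq1.3\quad(i\geq1),\qquad0.49\leq x(T_i)\leq0.51\quad(i\geq2).
\]
We say that $t$ is \emph{balanced} if it has an infinite itinerary.
\end{definition}

Because $K_1$ fixes $y_*$, the positions along an itinerary satisfy
\begin{equation}\label{orbit}
x(T_{i-1})=F_{j_i}(x(T_i)),\qquad x(T_0)=1-\eta t/y_* .
\end{equation}
In particular $j_i\leq20/\eta$, by Lemma~\ref{pieces}. We first show that balanced parameters give a trace gap, and then that there are many of them. We shall use the intervals
\[
I_0=[1-\mu,1+\mu]\subseteq A,\qquad J_0=[-\mu,\mu]\subseteq B,\qquad I=g(I_0),\qquad J=m(J_0).
\]

\begin{lemma}\label{only}
Let $t$ be balanced, with itinerary $(j_i)$, and let $j,n\geq0$.
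\begin{enumerate}
\item If $i\geq1$, then $T_i(J_0)$ is disjoint from $F_j(A)$.
\item If $i\geq1$ and $T_iK_n(B)$ meets $F_j(A)$, then $n=1$ and $j=j_{i+1}$.
\item If $n\geq1$ and $T_0K_n(B)$ meets $F_j(A)$, then $n=j=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that $K_0(B)\subseteq J_0$, and that for $n\geq2$ the interval $K_n(B)$ lies in $L=[K_2(-\mu),1]$. The left endpoint of $L$ is $\tfrac34+O(\eta)$. For $i\geq1$ and $y\in E$, equations \eqref{estF}, \eqref{estT} and \eqref{orbit} give
\[
X(T_i(y))+j_{i+1}=\kappa\,x(T_{i+1})+s(T_i)\big(y-\tfrac12\big)+O(\sqrt\eta).
\]
Here $0.249<\kappa\,x(T_{i+1})<0.261$ and $1.2\leq s(T_i)\leq1.3$. Therefore (see Figure~\ref{fig})
\[
X(T_i(y))+j_{i+1}\in
\begin{cases}
[-0.41,-0.33]&\text{if }y\in J_0,\\
[0.24,0.27]&\text{if }y\in K_1(B),\\
[0.54,0.92]&\text{if }y\in L.
\end{cases}
\]
The first and the last of these intervals meet no integer translate of $(-0.01,0.52)$, and the second meets only $(-0.01,0.52)$ itself. So (1) and (2) follow from \eqref{range} and Lemma~\ref{pieces}. Similarly, \eqref{estT0} shows that $X(T_0(y))+1$ lies in $[0.42,0.46]$ for $y\in K_1(B)$, and in $[0.78,0.985]$ for $y\in L$. This proves (3).
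\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=4.2cm,y=1cm]
\draw (-1.1,0)--(1.6,0);
\foreach \a in {-1,0,1} \draw[line width=2.5pt] (\a,0)--(\a+0.51,0);
\node[below] at (-1,0) {$-1$};
\node[below] at (0,0) {$0$};
\node[below] at (0.51,-0.07) {$\kappa$};
\node[below] at (1,0) {$1$};
\foreach \a in {-0.37,0.255,0.568,0.724,0.802,0.841,0.86,0.87}
 {\draw[dotted] (\a,0)--(\a,0.5); \fill (\a,0.5) circle (1.3pt);}
\node[above] at (-0.37,0.55) {$n=0$};
\node[above] at (0.255,0.55) {$n=1$};
\node[above] at (0.72,0.51) {$n\geq2$};
\end{tikzpicture}
\caption{The intervals $F_j(A)$ (thick lines) and $T_iK_n(B)$ (dots) at a balanced parameter, in the coordinate $X+j_{i+1}$.}\label{fig}
\end{figure}

\begin{lemma}\label{block}
Let $t$ be balanced. If $u$ is a word in $f$ and $g$, and $w$ is a word in $g$ and $h$, either of which may be empty, then $hwuf(I)\subseteq g(I)$.
\end{lemma}

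\begin{proof}
We first claim that
\begin{equation}\label{disjoint}
P(I_0)\cap T_iQ(J_0)=\emptyset\qquad\text{for all }i\geq1,
\end{equation}
whenever $P$ is a word in the maps $F_j$ and $Q$ is a word in the maps $K_n$, both possibly empty. We use induction on the number of factors of $P$. If $P$ is empty, the claim follows from \eqref{range}. Suppose that $P=F_j\widetilde P$, so that $P(I_0)\subseteq F_j(A)$. If $Q$ is empty, the claim follows from Lemma~\ref{only}(1). If $Q=K_n\widetilde Q$, then by Lemma~\ref{only}(2) we need only consider $n=1$ and $j=j_{i+1}$. In that case $F_j^{-1}$ takes the two sets in \eqref{disjoint} to $\widetilde P(I_0)$ and $T_{i+1}\widetilde Q(J_0)$, which are disjoint by the inductive hypothesis.

Next we show that
\begin{equation}\label{disjoint2}
uf(I)\cap\psi vk(J)=\emptyset
\end{equation}
for every word $v$ in $k$ and $m$, possibly empty. We can write $ufg=g^aF_jP$ and $vkm=m^bK_nQ$, where $a,b\geq0$ and $j,n\geq1$, and where $P$ and $Q$ are as above. Since $\psi m^b=g^{5-b}T_0$, we have to show that
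\[
g^cF_jP(I_0)\cap T_0K_nQ(J_0)=\emptyset,\qquad\text{where }c=a+b-5 .
\]
As $n\geq1$, we have $K_n(B)\subseteq[K_1(-\mu),1]$, so the points $z$ of the second set satisfy
\[
0.53\,\eta\leq1-z\leq1.09\,\eta .
\]
As $j\geq1$, we have $F_j(A)\subseteq[0,F_1(1+\mu)]\subseteq[0,1-0.99\,\eta]$, so the points $z$ of the first set satisfy
\[
0.99\,\eta\,\mu^c\leq1-z\leq\mu^c .
\]
Because $\mu<0.52\,\eta$, these two ranges are disjoint unless $c=0$. If $c=0$, then by Lemma~\ref{only}(3) we need only consider $j=n=1$. Applying $F_1^{-1}$ then reduces the assertion to \eqref{disjoint} with $i=1$. This proves \eqref{disjoint2}.

Finally, by \eqref{dual} we have $(hw)^{-1}=\psi vk\psi^{-1}$ for some word $v$ in $k$ and $m$. Applying $hw$ to \eqref{disjoint2} shows that $hwuf(I)$ lies in the complement of $\psi(J)$. Since $J=[-\mu^2,\mu^2]$, this complement is $\{z\in\R\colon\lvert1-z\rvert<\mu^3\eta t\}$, which is contained in $g(I)=[1-\mu^3,1+\mu^3]$.
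\end{proof}

Lemma~\ref{block} leaves room for any number of additional generators.

\begin{theorem}\label{gap}
Let $t$ be balanced, let $N\geq3$, and suppose that $e_4,\dots,e_N\in\PSL$ map $I$ into $g(I)$. Then the $N$-tuple $(f,g,h,fe_4h,\dots,fe_Nh)$ has a trace gap.
\end{theorem}

\begin{proof}
An element $\phi$ of the semigroup is a non-empty word in the letters $f,g,h,e_4,\dots,e_N$, in which every $e_l$ has $f$ immediately to its left and $h$ immediately to its right.

If $h$ does not occur, then $\phi$ is a word in $f$ and $g$, and maps $E$ into $f(E)\cup g(E)$. If $f$ does not occur, then by \eqref{dual} the transformation $\psi^{-1}\phi^{-1}\psi$ is a word in $k$ and $m$, and maps $E$ into $k(E)\cup m(E)$.

Suppose that both $f$ and $h$ occur, and read the word cyclically. It contains at least one string of the form $fch$, where $c$ is either a power of $g$, possibly empty, or a single letter $e_l$. Cut the cyclic word on both sides of $c$ in every such string. Apart from the words $c$, the resulting segments begin with $h$, end with $f$, contain no $e_l$, and have no $f$ to the left of an $h$. They are therefore of the form $hwuf$ considered in Lemma~\ref{block}. So $\phi$ is conjugate to a composition of transformations each of which maps $I$ into $g(I)\subseteq I$, and this conjugate maps $I$ into $g(I)$.

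In each of the three cases, Lemma~\ref{trace} bounds $\lvert\tr\phi\rvert$ from below by a constant greater than $2$ that does not depend on $\phi$.
\end{proof}

It remains to produce balanced parameters. Along an itinerary, the scale is multiplied at each step by approximately $1/(2x(T_{i+1}))$. We can therefore keep it in $[1.2,1.3]$ by placing $x(T_{i+1})$ slightly to the left or to the right of $\tfrac12$, and this still leaves a number of choices for $j_{i+1}$ that is comparable to $1/\eta$.

\begin{theorem}\label{many}
For every $\omega\in U_\eta$, the set of balanced parameters has Hausdorff dimension at least
\[
d_\eta=\frac{\log\lfloor1/(200\eta)\rfloor}{\log(5/\eta)} .
\]
\end{theorem}

\begin{proof}
Put $b=\lfloor1/(200\eta)\rfloor$. We construct families $\DD_i$ as in Lemma~\ref{cantor}, such that every $D\in\DD_i$ has the following two properties. We write $x_l(t)$ and $s_l(t)$ for the position and the scale of $T_l$.
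\begin{itemize}
\item[(i)] All $t\in D$ share an itinerary $j_1,\dots,j_i$. If $i\geq2$, it extends the itinerary attached to the member of $\DD_{i-1}$ that contains $D$.
\item[(ii)] The set $x_i(D)$ is a subinterval of $[0.49,0.89]$ of length at least $0.005$.
\end{itemize}
Observe that, by (i) and \eqref{orbit}, the functions $x_0,\dots,x_i$ are continuous and strictly decreasing on $D$. Lemma~\ref{start} allows us to take $\DD_1=\{\Delta\}$.

Let $D\in\DD_i$. The interval $X(x_i(D))$ has length at least $0.005/(0.89\,\eta)>b+3$. So, by \eqref{estF}, we can choose $b$ integers $j\in[0,20/\eta]$ for which the intervals $F_j([0,1])$ lie in $x_i(D)$, and these intervals are pairwise disjoint. For each such $j$ let
\[
D_j=\{t\in D\colon x_i(t)\in F_j([0,1])\},
\]
and define $x_{i+1}=F_j^{-1}\circ x_i$ on $D_j$.

We claim that $s_i$ varies by $O(\eta)$ on $D_j$, uniformly in $i$. By the chain rule,
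\[
s_i(t)=\frac{K_1'(y_*)^i}{y_*^2}\cdot\frac{t}{x_i(t)}\cdot\prod_{l=1}^i\frac1{F_{j_l}'(x_l(t))},
\]
and the first factor does not depend on $t$. All the maps $F_0,F_1,\dots$ have derivative less than $\eta$ on $E$. So \eqref{orbit} shows that $x_l(D_j)$ has length at most $\eta^{i-l+1}$, for $0\leq l\leq i$. The case $l=0$ shows that $D_j$ has length at most $\eta^i\leq\eta$. Hence $\log t$ and $\log x_i(t)$ vary by $O(\eta)$ on $D_j$. By \eqref{estF}, the logarithm of the product varies by at most $O(\eta^2)\sum_{l=1}^i\eta^{i-l+1}=O(\eta^3)$. Since $s_i\leq1.3$, the claim follows.

Consequently, either $s_i\leq1.26$ throughout $D_j$, or $s_i\geq1.24$ throughout $D_j$. If the former holds, let $D_j'$ be the subinterval of $D_j$ on which $x_{i+1}\in[0.49,0.495]$. Otherwise let it be the subinterval on which $x_{i+1}\in[0.505,0.51]$. On $D_j'$ we then have
\[
\frac{s_i}{2x_{i+1}}\in\Big[\frac{1.2}{0.99},\frac{1.26}{0.98}\Big]\cup\Big[\frac{1.24}{1.02},\frac{1.3}{1.01}\Big]\subseteq[1.21,1.29].
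\]
For $t\in D_j'$, apply Lemma~\ref{renorm} to $T_i$ with this $j$ and with $n=1$. By \eqref{estF} we have $\xi=\kappa x_{i+1}+O(\eta)$, and so $\sigma=s_i/(2x_{i+1})+O(\eta)$. It follows that $T_{i+1}=F_j^{-1}T_iK_1$ is admissible, with position $x_{i+1}$ and with scale in $[1.2,1.3]$. Thus the $b$ disjoint intervals $D_j'$ satisfy (i) and (ii) with $j_{i+1}=j$. Doing this for every $D\in\DD_i$ defines $\DD_{i+1}$.

Finally, we estimate the length of $D\in\DD_i$. For $t\in D$ and $1\leq l\leq i$, equations \eqref{estF} and \eqref{orbit} give
\[
F_{j_l}'(x_l(t))=\kappa\eta\,x_{l-1}(t)\,(1+O(\eta))\geq\eta/5 .
\]
So, by (ii), the length of $x_0(D)$ is at least $0.005\,(\eta/5)^i$. The length of $D$ is $y_*/\eta$ times that of $x_0(D)$, and is therefore at least $(\eta/5)^i$. By (i), every point of $\bigcap_i\bigcup_{D\in\DD_i}D$ is balanced, and Lemma~\ref{cantor} with $r=\eta/5$ completes the proof.
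\end{proof}

\section{Counterexamples to Questions~\ref{Q1}, \ref{Q2} and~\ref{Q3}}\label{counter}

We can now prove the stronger form of our main result.

\begin{theorem}\label{strong}
For every $N\geq3$ there is an open set $\Omega\subseteq\PSL^N$ with the following properties.
\begin{enumerate}
\item If $\F\in\Omega$, then the only closed subsets of $\overline\R$ that have finitely many components and are forward invariant under $\F$ are $\emptyset$ and $\overline\R$.
\item The $N$-tuples in $\Omega$ that have a trace gap form a set of Hausdorff dimension $3N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a small $\eta>0$. Let $V$ be the non-empty open set of all $e\in\PSL$ that map $[0,2]$ into $(1-\eta^4,1+\eta^4)$. Since $\eta^4<\mu^3$, we have $e(I)\subseteq g(I)$ for all $e\in V$ and $\omega\in U_\eta$. The manifold $P=\PSL\times U_\eta\times V^{N-3}$ has dimension $3+5+3(N-3)=3N-1$. Define a smooth map $\Phi\colon P\times(0.53,0.54)\to\PSL^N$ by
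\[
\Phi(\phi,\omega,e_4,\dots,e_N,t)=\phi\,(f,g,h,fe_4h,\dots,fe_Nh)\,\phi^{-1},
\]
where $(f,g,h)=\F_{\omega,t}$ and the conjugation is applied to each ordinate.

The arguments of $\Phi$ can be recovered from its value. Indeed, the first three ordinates are hyperbolic. The point $\phi(0)$ is the attracting fixed point of the first, while $\phi(1)$ and $\phi(\infty)$ are the attracting and repelling fixed points of the second. This determines $\phi$, and hence $f,g,h,\mu$ and $e_4,\dots,e_N$. The repelling fixed point of $h$ is $\psi(1)=1-\mu^5\eta t$, which determines $t$ and $\psi$. Lastly, $k=\psi^{-1}h^{-1}\psi$. The fixed points and multipliers of hyperbolic transformations vary smoothly, so this procedure defines a smooth left inverse of $\Phi$ on a neighbourhood of its image. Hence $\Phi$ is an injective immersion between manifolds of dimension $3N$, and so it is a diffeomorphism onto an open set $\Omega_\eta$.

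By Theorem~\ref{norank}, every $N$-tuple in $\Omega_\eta$ has property (1). By Theorem~\ref{gap}, the value of $\Phi$ has a trace gap whenever $t$ is balanced for $\omega$. So Theorem~\ref{many} and Lemma~\ref{slice} show that the $N$-tuples in $\Omega_\eta$ with a trace gap form a set of dimension at least $3N-1+d_\eta$. Since $d_\eta\to1$ as $\eta\to0$, the union $\Omega$ of the sets $\Omega_\eta$, over all sufficiently small $\eta$, has both properties.
\end{proof}

Property (1) also rules out finite invariant sets. So, in contrast with the examples of \cite{Ch}, the ordinates of an $N$-tuple in $\Omega$ never have a common fixed point.

\begin{proof}[Proof of Theorem~\ref{main}]
By property (1) and the remarks following Theorem~\ref{multicone}, the preimage of $\Omega$ in $\SL^N$ is disjoint from $\FR$. Being open, it is disjoint from $\overline\FR$. By property (2), it meets $\SD$ in a set of dimension $3N$. So the smallest of the three sets in the statement has the same dimension as $\SL^N$.
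\end{proof}

Since $\SD\setminus\overline\HY$ is contained in $\SD\setminus\overline{H_P}$ and is disjoint from $\overline{\HY\setminus H_P}$, each of Questions~\ref{Q1}, \ref{Q2} and~\ref{Q3} has a set of counterexamples of dimension $3N$, for every $N\geq3$.

\begin{proof}[Proof of Corollary~\ref{generic}]
The zero set of a non-zero real-analytic function on the connected manifold $\SL^N$ has dimension at most $3N-1$. Hence $\dim Y\leq3N-1$, and the first assertion follows from Theorem~\ref{main}. For the second, use the functions $\A\mapsto(\tr W(\A))^2-4$, where $W$ runs through the non-trivial elements of the free group of rank $N$. None of them vanishes identically, as is seen by evaluating at the generators of a purely hyperbolic Schottky group.
\end{proof}

\section{Remaining questions}

The dimension $3N$ in Theorem~\ref{strong} is obtained by letting $\eta$ tend to $0$. In this limit $\lvert\tr g\rvert=\mu^{1/2}+\mu^{-1/2}$ tends to infinity, so the sets $\Omega_\eta$ leave every compact subset of parameter space. We do not know whether this degeneration is necessary.

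\begin{question}
Is $\dim\big(C\cap(\SD\setminus\overline\HY)\big)<3N$ for every compact set $C\subseteq\SL^N$?
\end{question}

Christodoulou also asks whether $N$-tuples of finite rank that do not preserve a single interval are limits of uniformly hyperbolic ones \cite[Question 3]{Ch}. Our examples lie outside $\overline\FR$, and so they do not decide this. A positive answer would give $\overline\HY=\overline\FR$. By Theorem~\ref{main}, this set would still omit a part of $\SD$ of full dimension.

\end{document}
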